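\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Look at the Largest Bundle:\\
Simple Proofs of the Bounds for Fair Division among Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dupr\'e la Tour proved that when indivisible items are divided among $k$ groups with $n$ agents in total, it may be necessary to remove $\Omega(\sqrt{n-k})$ items to eliminate envy, even for binary valuations. We prove this theorem from first principles in less than a page, with a better constant. The proof examines a largest bundle and uses four envy comparisons and one orthogonality identity.

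Separately, we give a new proof of the accompanying upper bound $O(\min\{\sqrt{(n-k)\log k},\,n-k\})$, in which a market equilibrium replaces necklace splitting. That bound was known for prime-power $k$. Our proof works for every $k$.
\end{abstract}

\section{Introduction}

Indivisible items cannot always be divided without envy. One therefore asks for an allocation that is envy-free up to $c$ items (EF$c$): any envy disappears once at most $c$ items are removed from the envied bundle. Among individuals, $c=1$ is always achievable \citep{Lipton}. The situation changes when each bundle is shared by a group, such as a couple, whose members disagree about what is valuable.

For $n$ agents with additive valuations, divided into $k$ groups, \citet{MS} showed that $c=O(\sqrt n)$ suffices. Their lower bound was improved by \citet{CLS}, and then by \citet{MM} to $\Omega(\sqrt{n_1})$, where $n_1$ is the largest group size. This left the case of small groups open, until \citet{D} proved that couples already require $c=\Omega(\sqrt n)$.

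\paragraph{Lower bound.}
The main theorem of \citet[Theorem~1]{D} gives, for any group sizes with $k\ge2$ and $n\ge k+4$, a binary instance that forces $c\ge\frac1{96}\sqrt{(n-k)/2-1}$. Our main purpose is to give a short, self-contained proof of that theorem, in the following slightly stronger form.

\begin{restatable}{theorem}{lowerbound}\label{thm:lb}
Let $k\ge2$, and let $n_1,\dots,n_k$ be positive integers with sum $n>k$. There is an instance with these group sizes and binary additive valuations in which every EF$c$ allocation has
\[
c>\frac{\sqrt{n-k}}{36}.
\]
\end{restatable}

\paragraph{Proof sketch of the lower bound.}
The items have types in $\{0,1\}^s$. Each couple corresponds to a parity function: one partner likes the even items and the other likes the odd ones. Let $B$ be a largest bundle. It cannot be much larger than average, or the group with the smallest bundle would envy it. By orthogonality, $B$ is lopsided for some couple, meaning that it suits one partner much better than the other. This couple's own bundle must nearly match $B$ for the first partner and still give the second nearly a proportional share. That takes more items than $B$ has, which is impossible.

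The earlier proof has three layers. It bounds every bundle size from both sides. It then shows, by two separate arguments by contradiction, that every bundle holds about a $1/k$ share of every couple's set. Finally, it invokes the weighted discrepancy theorem of \citet{MM}, whose proof in turn quotes a norm inequality for $0/1$ Hadamard matrices.

Two choices remove most of this work. First, we test a \emph{largest} bundle, which is automatically at least as large as the couple's own. A single one-sided estimate then suffices, with no lower bound on bundle sizes and no cases. Second, we measure the \emph{difference} between two partners. This is a $\pm1$ parity function, so an exact identity replaces the quoted results.

\paragraph{Upper bound.}
The second theorem of \citet{D} concerns what we call \emph{$(k,t)$-instances}. These have $k$ groups, and group $i$ consists of a private agent with valuation $v_i$ and $t$ consensus agents with valuations $u_1,\dots,u_t$ that do not depend on $i$. The bound below is proved there for prime-power $k$. For other $k$, it is proved with an extra factor $\log m/\log k$, where $m$ is the number of items, and removing the prime-power assumption is posed as an open problem. Our proof removes it.

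\begin{restatable}{theorem}{upperbound}\label{thm:ub}
For all $k\ge2$ and $t\ge1$, every $(k,t)$-instance with nonnegative additive valuations has an EF$c$ allocation with
$c=O(\min\{\sqrt{t\log k},\,t\})$.
\end{restatable}

\paragraph{Proof sketch of the upper bound.}
Consider the fractional bundles that are worth exactly a $1/k$ share to each consensus agent. We find prices and a common budget such that the market clears when each private agent buys a favorite affordable bundle of this kind. Nobody is envious, since everyone chooses from the same menu. This remains true if we change the bundles while preserving $t+2$ numbers for each: its consensus values, its price, and its value to its private agent. Iterated rounding preserves these numbers until the bundle has only $O(t)$ fractional entries left. The argument needs neither the necklace-splitting theorem of \citet{JPZ} nor the recursion and prime-gap estimate of the earlier proof.

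\medskip
In an arbitrary group instance, declare one member of each group private and copy the other $n-k$ agents into all groups. As in \citet{D}, Theorem~\ref{thm:ub} then gives a bound for the original instance.

\begin{corollary}
Every instance with $k\ge2$ nonempty groups and $n>k$ agents with nonnegative additive valuations has an EF$c$ allocation with $c=O(\min\{\sqrt{(n-k)\log k},\,n-k\})$.
\end{corollary}

\subsection{Related work}

Our contribution to the lower bound is the analysis. The instance is essentially the one obtained by unfolding the earlier proofs. The second-moment argument for Hadamard matrices is classical \citep{Spencer,Chazelle}, and taking $\lfloor k/2\rfloor$ copies of each item is the idea of \citet{MM}. Complementary agents, and agents who like everything, appear in \citet{MS} and \citet{MM}. Spreading the complementary pairs over different groups is due to \citet{D}. In a lower bound for a model with externalities, \citet{CDNS} use, in one of their two cases, a comparison close to our inequality~\eqref{eq:couple}. Their reference bundle belongs to an agent who likes everything.

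The tools in our upper bound also have a history. The market is a pseudo-market in the style of \citet{HZ}, with the budget slack of \citet{Bergstrom} and \citet{MasColell}. \citet{BK} round market equilibria to get approximate envy-freeness for individuals, and \citet{GY} use iterated rounding to get approximate proportionality for small groups. Our rounding follows \citet{BF}. \citet{Bansal} showed that such rounding can be combined with concentration bounds. We prove the case we need directly, with a potential in the spirit of \citet{LRR} and \citet{BLV}.

\section{Preliminaries}

There is a set $M$ of $m$ items, and there are $k$ groups of sizes $n_1,\dots,n_k$. Each agent has a nonnegative additive valuation $w$, which we identify with its vector of item values in $\R^M$. An allocation is a partition $(A_1,\dots,A_k)$ of $M$, in which group $i$ receives $A_i$. It is EF$c$ if, for every agent $w$ in any group $i$ and every $j\in[k]$, we have $w(A_i)\ge w(A_j\setminus R)$ for some set $R$ of at most $c$ items.

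A binary valuation has the form $w(X)=|X\cap S|$, and we then say that the agent \emph{likes} $S$. If an agent in group $i$ likes $S$, then EF$c$ implies
\begin{equation}\label{eq:ef}
|A_i\cap S|\ \ge\ |A_j\cap S|-c\qquad\text{for all }j\in[k].
\end{equation}
We write $\overline S=M\setminus S$.

\section{Proof of the lower bound}

\lowerbound*

\begin{proof}
Form $\lfloor n_i/2\rfloor\ge(n_i-1)/2$ disjoint couples in each group $i$. Let $N=2^s$ be the largest power of two not exceeding the total number of couples, so that $N>(n-k)/4$. Label the couples with vectors $a\in\{0,1\}^s$, using every label at least once. For each $b\in\{0,1\}^s$, create a set $M_b$ of $\lfloor k/2\rfloor$ items of type $b$. In a couple labeled $a$, one partner likes the items with $a\cdot b$ even and the other likes those with $a\cdot b$ odd. Unpaired agents like all items.

Take an EF$c$ allocation and let $B$ be a bundle with the most items. Define the additive set function
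\[
e(X)=|B\cap X|-\frac{|X|}{k}\qquad(X\subseteq M).
\]

Some group receives at most $m/k$ items. It contains a couple or an agent who likes everything. Adding \eqref{eq:ef} over these one or two agents, with $A_j=B$, gives $m/k\ge|B|-2c$. Thus $e(M)\le2c$.

Each $e(M_b)$ is an integer minus $\lfloor k/2\rfloor/k\in[\frac13,\frac12]$, so $|e(M_b)|\ge\frac13$. For uniformly random $a\in\{0,1\}^s$ and $b\ne b'$, the sign $(-1)^{a\cdot b+a\cdot b'}$ has mean zero. Hence
\[
\mathbb E_a\biggl[\Bigl(\sum_b(-1)^{a\cdot b}\,e(M_b)\Bigr)^{2}\biggr]=\sum_b e(M_b)^2\ \ge\ \frac N9 .
\]
So there is a couple whose partners, in a suitable order, like sets $S$ and $\overline S$ with $e(\overline S)-e(S)\ge\sqrt N/3$.

Let $i$ be this couple's group. Apply \eqref{eq:ef} to the partner who likes $S$ and a bundle containing at least $|S|/k$ items of $S$. Apply it also to the other partner and $B$. Since $B$ is largest,
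\begin{equation}\label{eq:couple}
|B|\ \ge\ |A_i\cap S|+|A_i\cap\overline S|\ \ge\ \frac{|S|}{k}+|B\cap\overline S|-2c,
\end{equation}
which says that $e(S)\ge-2c$. Altogether,
\[
\frac{\sqrt N}{3}\ \le\ e(\overline S)-e(S)\ =\ e(M)-2e(S)\ \le\ 6c,
\]
and so $c\ge\sqrt N/18>\sqrt{n-k}/36$.
\end{proof}

\section{Proof of the upper bound}

\upperbound*

This section is independent of the previous one. Call an allocation \emph{$T$-fair} if every agent $w$ in any group $i$ satisfies $w(A_j)\le w(A_i)+T\|w\|_\infty$ for all $j$. The following reduction is due to \citet{D}, building on \citet{MS}. We include a proof in the appendix.

\begin{lemma}\label{lem:reduction}
Let $T$ be a positive integer. If every $(k,2t)$-instance has a $T$-fair allocation, then every $(k,t)$-instance has an EF$(4T)$ allocation.
\end{lemma}

A \emph{fractional allocation} is a tuple $x=(x_1,\dots,x_k)$ of vectors in $[0,1]^M$ that sum to the all-ones vector $\one$. We write $\one_A$ for the indicator vector of $A$. In the next lemma, the points $y_i$ need not form a fractional allocation.

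\begin{lemma}\label{lem:rounding}
Let $x$ be a fractional allocation and let $d\ge1$. For each $i$, let $E_i\subseteq\R^M$ be an affine subspace of codimension at most $d$ containing $x_i$. Let $W\subseteq[0,1]^M$ be finite and nonempty, and put $\Lambda=\ln(2k|W|)$. Then there are an allocation $(A_1,\dots,A_k)$ and points $y_i\in E_i\cap[0,1]^M$ such that
\[
|w\cdot(\one_{A_i}-y_i)|\le\min\bigl\{4d,\ 10\sqrt{d\Lambda}\bigr\}\qquad(i\in[k],\ w\in W).
\]
\end{lemma}

\begin{proof}
We modify $x$ in steps, never changing an entry that equals $0$ or $1$. As soon as $x_i$ has at most $4d$ fractional entries, we record its current value as $y_i$ and \emph{release} bundle $i$. Until then, we keep $x_i$ in $E_i$.

Suppose that $f>0$ entries are fractional. Let $Z$ be the space of directions $z=(z_1,\dots,z_k)$ that are supported on these entries, satisfy $\sum_i z_i=0$, and keep each unreleased $x_i$ in $E_i$. An item with a fractional entry has at least two, so the items impose at most $f/2$ equations. There are at most $f/(4d)$ unreleased bundles, and they impose at most $f/4$ equations. Hence $\dim Z\ge f/4>0$.

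A \emph{step} moves $x$ to a point of $K=(x+Z)\cap[0,1]^{[k]\times M}$ with fewer fractional entries. Following any nonzero direction of $Z$ leads to such a point. After finitely many steps we reach an allocation, and $\one_{A_i}$ differs from $y_i$ in at most $4d$ entries. This gives the bound $4d$, and proves the lemma if $\Lambda\ge d$.

If $\Lambda<d$, we choose the steps more carefully. Put $\lambda=\frac19\sqrt{\Lambda/d}\le\frac19$. For released $i$ and $w\in W\cup(-W)$, let
\[
\varphi_{i,w}(x)=\exp\Bigl(\lambda\,w\cdot(x_i-y_i)+9\lambda^2\sum_{g\in M}x_{ig}(1-x_{ig})\Bigr),
\]
and let $\Phi$ be the sum of these terms. We claim that some step does not increase $\Phi$. If a nonzero $z\in Z$ vanishes on all released bundles, we follow it, and $\Phi$ is unchanged. Otherwise, we move to a minimizer $x^*$ of $\Phi$ on $K$, and must show that $x^*$ has fewer fractional entries.

The second derivative of $\Phi$ at $x^*$ in direction $z$ is $G(z)-18\lambda^2H(z)$, where
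\[
G(z)=\sum_{i,w}\varphi_{i,w}(x^*)\,(\gamma_{i,w}\cdot z_i)^2,
\qquad
H(z)=\sum_{i,w}\varphi_{i,w}(x^*)\,\|z_i\|_2^2,
\]
and $\gamma_{i,w}=\lambda w+9\lambda^2(\one-2x_i^*)$ has entries in $[-2\lambda,2\lambda]$. Regard $G$ and $H$ as quadratic forms in those of the $f$ entries that belong to released bundles. Then $H$ defines an inner product for which the coordinate vectors are orthogonal, and $G\le4\lambda^2H$ on each coordinate vector. So the positive semidefinite form $G$ has trace at most $4\lambda^2f$ with respect to $H$. By assumption, $Z$ projects injectively onto these entries, so its image has an $H$-orthonormal basis of at least $f/4$ vectors. One of them has $G\le16\lambda^2$, and the second derivative in the corresponding direction $z\in Z$ is negative. If all $f$ entries of $x^*$ were fractional, then $x^*\pm\varepsilon z$ would lie in $K$ for small $\varepsilon$, contradicting minimality. This proves the claim.

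Thus $\Phi$ grows only when a bundle is released, and each new term starts at a value of at most $e^{9\lambda^2d}$. There are at most $e^\Lambda$ terms, so at the end $\Phi\le e^{\Lambda+9\lambda^2d}$. Each term obeys the same bound, and therefore
\[
|w\cdot(\one_{A_i}-y_i)|\le\Lambda/\lambda+9\lambda d=10\sqrt{d\Lambda}.\qedhere
\]
\end{proof}

To find the fractional allocation to be rounded, we use the fixed-point theorem of \citet{Kakutani}: if a correspondence from a nonempty compact convex subset of a Euclidean space to itself has a closed graph and nonempty convex values, then some point belongs to its own image.

\begin{lemma}\label{lem:market}
For a $(k,t)$-instance with $k\ge2$, let
\[
P=\{y\in[0,1]^M: u_\ell\cdot y=u_\ell(M)/k\text{ for all }\ell\in[t]\}.
\]
There are $p\in\R^M$, $\beta\in\R$ and a fractional allocation $x$ such that each $x_i$ maximizes $v_i\cdot y$ over $Q=\{y\in P:p\cdot y\le\beta\}$.
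\end{lemma}

\begin{proof}
Let $\omega=\one/k$, and let $D$ be the Euclidean unit ball of the subspace $L=\{u_1,\dots,u_t\}^\perp$. For $p\in D$, put
\[
Q(p)=\{y\in P: p\cdot(y-\omega)\le1-\|p\|_2\},
\]
and let $X_i(p)$ be the set of maximizers of $v_i\cdot y$ over $Q(p)$. The point $\omega-p/k$ lies in $P$ and satisfies the budget inequality strictly. Hence $X_i(p)$ is nonempty and convex, and the points of $P$ that satisfy the inequality strictly are dense in $Q(p)$. Each such point remains affordable at all prices near $p$, so $X_i$ has a closed graph.

For $x\in P^k$, write $z=\sum_i(x_i-\omega)\in L$. Apply Kakutani's theorem on $D\times P^k$ to
\[
(p,x)\ \mapsto\ \Bigl(\operatorname*{arg\,max}_{q\in D}\,q\cdot z\Bigr)\times X_1(p)\times\dots\times X_k(p).
\]
If $z\ne0$ at a fixed point, then $p=z/\|z\|_2$, and adding the $k$ budget inequalities gives $\|z\|_2\le0$, a contradiction. So $z=0$ and $x$ is a fractional allocation. Take $Q=Q(p)$.
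\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
As in the earlier proof, the range $t>k$ is covered by the known general bound. \citet{MS} show that for any $r$ nonnegative additive valuations and any $k$, there is an allocation that is EF$c$ with $c=O(\sqrt r)$ even if every group contains all $r$ valuations. Taking $r=k+t$ gives $c=O(\sqrt t)$.

Now let $t\le k$. Consider a $(k,2t)$-instance, and scale each nonzero valuation so that its largest item value is $1$. Take $p$, $Q$ and $x$ from Lemma~\ref{lem:market}. Let $E_i$ consist of the vectors that have the same inner products as $x_i$ with $u_1,\dots,u_{2t}$, $p$ and $v_i$. Apply Lemma~\ref{lem:rounding} with $d=2t+2$ and with $W$ the set of all valuations. Since $|W|\le3k$, its error bound is $\Delta=O(\min\{\sqrt{t\log k},\,t\})$.

Every $y_j$ lies in $Q$. Hence each consensus agent values all the $y_j$ equally, and $v_i\cdot y_j\le v_i\cdot x_i=v_i\cdot y_i$. Thus every agent $w$ in group $i$ has
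\[
w(A_j)\ \le\ w\cdot y_j+\Delta\ \le\ w\cdot y_i+\Delta\ \le\ w(A_i)+2\Delta .
\]
The allocation is $\lceil2\Delta\rceil$-fair, and Lemma~\ref{lem:reduction} finishes the proof.
\end{proof}

\appendix
\section{Deferred proof for the upper bound}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Add items of value zero, to be discarded at the end, so that $m\ge3kT$. For $i=1,\dots,k$ in turn, let private agent $i$ take a set $F_i$ of her $T$ most valuable remaining items. Let $M'$ be the set of items left over. For each $\ell$, let $S_\ell$ consist of the $2kT$ items of $M'$ that $u_\ell$ values most.

Form a $(k,2t)$-instance on $M'$ by restricting the private valuations and replacing each $u_\ell$ with the two valuations $X\mapsto|X\cap S_\ell|$ and $X\mapsto u_\ell(X\setminus S_\ell)$. Let $(C_1,\dots,C_k)$ be a $T$-fair allocation for it, and put $A_i=F_i\cup C_i$.

Private agent $i$ values each of the $T$ items of $F_i$ at least as much as any item of $M'$. Hence
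\[
v_i(A_j\setminus F_j)=v_i(C_j)\le v_i(C_i)+v_i(F_i)=v_i(A_i).
\]

For a consensus agent $u_\ell$, the numbers $|C_i\cap S_\ell|$ have average $2T$ and differ by at most $T$, so they lie in $[T,3T]$. She values each item of $S_\ell$ at least as much as any item of $M'\setminus S_\ell$. Hence
\[
u_\ell(C_j\setminus S_\ell)\le u_\ell(C_i\setminus S_\ell)+u_\ell(C_i\cap S_\ell)\le u_\ell(A_i),
\]
and $C_j\setminus S_\ell$ is obtained from $A_j$ by removing at most $T+3T$ items.
\end{proof}

\end{document}
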